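\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bh}{\mathbf h}
\newcommand{\bH}{\mathbf H}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
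\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The sharp stability threshold for compressible MHD]{A necessary and sufficient condition for stabilization by a background magnetic field in compressible non-resistive MHD without heat conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which constant magnetic fields $\bn\ne0$ and which exponents $s>5/2$ the rest state of the viscous, non-resistive, non-heat-conducting compressible MHD system on $\T^3$ is stable in $H^s$. Stability holds if and only if
\[
\sum_{\bk\in\Z^3\setminus\{0\}}|\bk|^{2-2s}\,|\bn\cdot\bk|^{-2}<\infty .
\]
For a Diophantine field of exponent $r$, this gives global solutions with algebraic decay for every real $s>r+1$, with an arbitrary positive initial density. The previous requirement was $s>3r+3$. For almost every $\bn$ the range of stability is exactly $s>3$. If $\bn$ is not Diophantine, the rest state is unstable for every $s>5/2$. Sufficiency is proved by counting small divisors on dyadic time intervals. Necessity is proved by showing that uniform bounds are incompatible with the frozen-in geometry of suitable magnetic lines.
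\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The model}
A viscous perfect gas that conducts electricity perfectly and does not conduct heat is governed by
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho\bu)=0,\\
&\rho(\partial_t\bu+\bu\cdot\nabla\bu)-\mu\Delta\bu-(\mu+\lambda)\nabla\dv\bu
+\nabla\big(P+\tfrac12|\bH|^2\big)=\bH\cdot\nabla\bH,\\
&\partial_tP+\bu\cdot\nabla P+\gamma P\dv\bu=(\gamma-1)\cQ(\bu),\\
&\partial_t\bH+\bu\cdot\nabla\bH=\bH\cdot\nabla\bu-\bH\dv\bu,\qquad \dv\bH=0 .
\end{aligned}\right.
\end{equation}
Here $x\in\T^3=(\R/2\pi\Z)^3$, and $\rho,\bu,P,\bH$ are the density, velocity, pressure and magnetic field. We assume $\gamma>1$, $\mu>0$ and $2\mu+3\lambda\ge0$, so that
\[
\cQ(\bu)=\frac\mu2|\nabla\bu+(\nabla\bu)^T|^2+\lambda(\dv\bu)^2\ge0 .
\]
Fix $\bar P>0$ and $\bn\in\R^3\setminus\{0\}$, and put $p=P-\bar P$, $\bh=\bH-\bn$. As in \cite{QSWX}, the initial data are normalized by
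\begin{equation}\label{normal}
\dv\bh_0=0,\quad \int\rho_0\bu_0\,dx=\int\bh_0\,dx=0,\quad
\int\Big(p_0+\frac{\gamma-1}2\big(\rho_0|\bu_0|^2+|\bh_0|^2\big)\Big)dx=0 .
\end{equation}
These conditions say that the data have the momentum, mean magnetic field and energy of the equilibrium $(\bu,P,\bH)=(\mathbf 0,\bar P,\bn)$. They are preserved by the evolution.

\subsection{Known results}
Most stability results on $\T^3$ assume the Diophantine condition
\begin{equation}\label{dioph}
|\bn\cdot\bk|\ge c|\bk|^{-r}\qquad\text{for all }\bk\in\Z^3\setminus\{0\}.
\end{equation}
It forces $r\ge2$, and almost every $\bn$ satisfies it for every $r>2$.

\medskip\noindent\textbf{The incompressible case.}
Chen, Zhang and Zhou \cite{CZZ} proved stability in $H^N$ for $N\ge4r+7$. Xie, Jiu and Liu \cite{XJL} reached $N>3r+3$. For the viscous non-resistive system, Bie, Fang and Zhou \cite{BFZ} reached $N>2r+\frac92$ by estimating $\nabla\bu$ through the sum of its Fourier coefficients.

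\medskip\noindent\textbf{The compressible case.}
The isentropic system was treated by Wu and Zhai \cite{WZ} for $N\ge4r+7$ and by Jiu, Liu and Xie \cite{JLX} for $N>3r+3$. The work closest to ours is that of Qiao, Sun, Wu and Xu \cite{QSWX} on \eqref{mhd} itself. They allow any positive initial density. They require $(\bu_0,p_0,\bh_0)$ to be small in $H^N$, where $r>2$ and the integers $M,N$ satisfy $M\ge r+1$ and $N>M+2(r+1)$. Thus $N>3r+3$ and $N\ge11$. Their bound for $\|\rho(t)\|^2_{H^N}$ is linear in $t$.

\medskip\noindent\textbf{Rational fields.}
Near $\bn=(0,0,1)$, stability is known under a reflection symmetry of the data. See Pan, Zhou and Zhu \cite{PZZ} for incompressible flow and Li, Li, Wu and Xu \cite{LLWX} for isentropic flow. The latter paper lists the problem without symmetry as open. On $\T^2$ no symmetry is needed; see \cite{QSWX2} for the heat-conducting system.

\subsection{Notation}
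We write $\|\cdot\|_\sigma$ and $\langle\cdot,\cdot\rangle_\sigma$ for the norm and inner product of $H^\sigma(\T^3)$, defined through $\Lambda=(1-\Delta)^{1/2}$. We omit the index of the $L^2$ inner product. Fourier coefficients are denoted by $\hat f(\bk)$, and $\|f\|_{\mathbb A}=\sum_{\bk}|\hat f(\bk)|\ge\|f\|_{L^\infty}$. The $\Delta_j$, $j\ge-1$, are the Littlewood--Paley blocks. We put $D_t=\partial_t+\bu\cdot\nabla$ and $\dot\bu=D_t\bu$. Constants implicit in $\lesssim$ and $\sim$ do not depend on time unless we say so. For $\bk\in\Z^3\setminus\{0\}$ let
\[
\vartheta_\bk=\frac{|\bn\cdot\bk|}{|\bk|},\qquad
d_\bk=\frac{|\bk|^{1-s}}{|\bn\cdot\bk|}\in(0,\infty],\qquad
\Sigma_s(\bn)=\sum_{\bk\ne0}d_\bk^2 .
\]
By Dirichlet's theorem, $|\bn\cdot\bk|\lesssim|\bk|^{-2}$ for infinitely many $\bk$. Hence $\Sigma_s(\bn)<\infty$ implies $s>3$. It also implies \eqref{dioph} with $r=s-1$.

\subsection{Main results}

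\begin{theorem}\label{thm1}
Assume $\Sigma_s(\bn)<\infty$, and let $r\le s-1$ be any exponent for which \eqref{dioph} holds. Let $(\rho_0,\bu_0,p_0,\bh_0)\in H^s(\T^3)$ satisfy \eqref{normal} and $0<\underline\rho\le\rho_0\le\bar\rho$. There are $\epsilon,C>0$, depending only on $\bn,s,r,\mu,\lambda,\gamma,\bar P$ and on upper bounds for $\underline\rho^{-1}$ and $\|\rho_0\|_s$, with the following property. If
\[
\epsilon_0:=\|(\bu_0,p_0,\bh_0)\|_s\le\epsilon,
\]
then \eqref{mhd} has a unique global solution in $C([0,\infty);H^s)$, and
\begin{gather}
(1-C\epsilon_0)\underline\rho\le\rho\le(1+C\epsilon_0)\bar\rho,\qquad \|\nabla\rho(t)\|_{L^\infty}\le C,\label{t1}\\
\sup_{t\ge0}\|(\bu,p,\bh)\|_s+\Big(\int_0^\infty\big(\|\bu\|_{s+1}^2+\|\bu_t\|_{s-1}^2\big)dt\Big)^{\frac12}
+\int_0^\infty\|\nabla\bu\|_{L^\infty}dt\le C\epsilon_0,\label{t2}\\
\|(\bu,p,\bh)(t)\|_\sigma\le C\epsilon_0(1+t)^{-\frac{s-\sigma}{2(r+1)}}\qquad(0\le\sigma\le s).\label{t3}
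\end{gather}
Moreover, for $1\le\sigma\le s$ with $\sigma\ne s-r$,
\begin{equation}\label{t4}
\|\rho(t)\|_\sigma\le\|\rho_0\|_\sigma+C_\sigma\epsilon_0(1+t)^{\frac{\max\{\sigma-s+r,\,0\}}{2(r+1)}} .
\end{equation}
\end{theorem}

For the converse it suffices to perturb the magnetic field. A \emph{magnetic datum} is a smooth datum satisfying \eqref{normal} with $\rho_0=1$, $\bu_0=0$ and $p_0$ constant. It is determined by the divergence-free, mean-zero field $\bh_0$, and $|p_0|\lesssim\|\bh_0\|_0^2$.

\begin{theorem}\label{thm2}
Let $s>5/2$ and $\Sigma_s(\bn)=\infty$.
\begin{itemize}
\item[(i)] Suppose $\sup_\bk d_\bk=\infty$, that is, \eqref{dioph} fails for $r=s-1$. For all $\delta,R>0$ there is a magnetic datum with $\|\bh_0\|_s\le\delta$ whose solution either is not global or satisfies
\[
\sup_{t\ge0}\|(\bu,p,\bh)\|_s>R .
\]
If $\bn\cdot\bk=0$ for some $\bk\in\Z^3\setminus\{0\}$, one can even require $\|\bh_0\|_{s'}\le\delta$ for any prescribed $s'\ge s$.
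\item[(ii)] Suppose $\sup_\bk d_\bk<\infty$. There is $\eta>0$ such that, for every $\delta>0$, some magnetic datum with $\|\bh_0\|_s\le\delta$ has a solution which either is not global or satisfies
\[
\sup_{t\ge0}\big(\|(\bu,p,\bh)\|_s+\|\rho-1\|_{L^\infty}\big)>\eta .
\]
\end{itemize}
\end{theorem}

Call the state $(1,\mathbf 0,\bar P,\bn)$ \emph{stable in $H^s$} if for every $\eta>0$ there is $\delta>0$ such that all data satisfying \eqref{normal} and $\|(\rho_0-1,\bu_0,p_0,\bh_0)\|_s\le\delta$ have global solutions with $\|(\bu,p,\bh)\|_s+\|\rho-1\|_{L^\infty}\le\eta$ for all time. Let $\omega(\bn)\in[2,\infty]$ be the infimum of the exponents $r$ for which \eqref{dioph} holds.

\begin{corollary}\label{cor}
Let $s>5/2$. The state $(1,\mathbf 0,\bar P,\bn)$ is stable in $H^s$ if and only if $\Sigma_s(\bn)<\infty$. In particular, it is stable for $s>\omega(\bn)+1$ and unstable for $s<\omega(\bn)+1$. For almost every $\bn$ it is stable if and only if $s>3$.
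\end{corollary}

\begin{remark}
Compared with \cite{QSWX}, the regularity drops from $N>3r+3$ to $s>r+1$, and the endpoint $s=\omega(\bn)+1$ is decided for every $\bn$. The decay rate is the same as there and now holds down to $L^2$. The growth of $\|\rho\|_s^2$ improves from $t$ to $t^{r/(r+1)}$. Theorem \ref{thm2} shows that the Diophantine hypothesis of \cite{QSWX} cannot be removed. For rational fields, stability fails even if a loss of derivatives is allowed.
\end{remark}

\begin{remark}
Theorem \ref{thm2} excludes uniform bounds. It does not decide whether a singularity forms in finite time. Global regularity with growing norms remains open when $\bn$ is not Diophantine.
\end{remark}

\subsection{The threshold at the linear level}
The following computation is only a guide. Linearize, neglect inertia, and take a mode with $\hat\bh(\bk)$ orthogonal to $\bk$ and $\bn$. Then
\[
\mu|\bk||\hat\bu|=\vartheta_\bk|\hat\bh|,\qquad \mu\,\partial_t\hat\bh=-\vartheta_\bk^2\hat\bh,\qquad
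\int_0^\infty|\bk||\hat\bu|\,dt=d_\bk\,|\bk|^s|\hat\bh_0| .
\]
The last quantity is the total shear that the mode produces while it relaxes. Its sum over $\bk$ is bounded on the unit ball of $H^s$ exactly when $\Sigma_s(\bn)<\infty$.

\subsection{Difficulties and strategy of the proof}
The main task in Theorem \ref{thm1} is to bound $\int_0^\infty\|\nabla\bu\|_{L^\infty}dt$. Sobolev embedding is too wasteful for this, because few modes decay slowly. We count those modes by R\"ussmann's separation argument \cite{Russ} and, as in \cite{BFZ}, sum Fourier coefficients. Duhamel's formula from $t=0$ would lose a derivative on $\bu\cdot\nabla\bh$. We therefore restart the estimate on each time interval $t\sim4^m$. On such an interval a derivative costs $t^{1/(2s)}$, and we show that $\bu$ decays faster than $\nabla\bu$ by exactly this factor. Inertia is treated as a forcing term, by estimates for $\dot\bu$ in the manner of Hoff \cite{Hoff}. As in \cite{QSWX}, the decay of the acceleration pays for the growth of the density.

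For Theorem \ref{thm2}, a bounded solution relaxes to an equilibrium along a sequence of times, while its magnetic lines are carried by the flow. This viewpoint is that of Moffatt \cite{Mof}; see \cite{EP} for other obstructions to relaxation. If $\bn\cdot\bk=0$, we give an explicit datum whose limit would violate Hopf's lemma. The geometry is related to the current sheet problem of Hahm and Kulsrud \cite{HK}. Otherwise, we show that a uniform $H^s$ bound limits the stretching of the flow across magnetic lines, and we construct small data that require more stretching. Converting Lagrangian deformation into norm growth by a rapidly oscillating perturbation is an idea from the theory of the Euler equations \cite{FV,BL}. In the borderline case the data are built from successive conjugations, in the spirit of Anosov and Katok \cite{AK}.

\subsection{Organization of the paper}
Section \ref{s2} contains the small divisor estimates and standard tools. The a priori estimates are in Section \ref{s3}. Theorem \ref{thm1} is proved in Section \ref{s4}, and Theorem \ref{thm2} and Corollary \ref{cor} in Section \ref{s5}.

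\section{Preliminaries}\label{s2}

For $j\ge0$ and $\tau>0$ put
\begin{gather*}
A_j=\{\bk\in\Z^3:2^j\le|\bk|<2^{j+1}\},\qquad \beta_\bk=1+\tau\vartheta_\bk,\\
\Omega_j=2^j\max_{0<|\bk|<2^{j+2}}|\bn\cdot\bk|^{-1},\qquad \tilde d_j=2^{-js}\Omega_j .
\end{gather*}

\begin{lemma}\label{count}
Let $s>1$ and suppose $\bn\cdot\bk\ne0$ for all $\bk\ne0$. The following hold uniformly in $j$ and $\tau$.
\begin{itemize}
\item[(a)] With $y=\Omega_j/\tau$ and $\ell\in\{1,3\}$, we have $\big(\sum_{\bk\in A_j}\beta_\bk^{-2\ell}\big)^{1/2}\lesssim\min\{y^{1/2},y^\ell\}$.
\item[(b)] $\Sigma_s(\bn)\sim\sum_j\tilde d_j^{\,2}\sim\sum_j\max_{\bk\in A_j}d_\bk^2$.
\item[(c)] If $\sup_\bk d_\bk<\infty$ and $\sigma>s/2$, then for all $F_\bk\ge0$,
\[
\sum_{\bk\ne0}\beta_\bk^{-1}F_\bk\lesssim\|F_\bk\|_{\ell^2}+\tau^{-\sigma/s}\big\||\bk|^\sigma F_\bk\big\|_{\ell^2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Two points of $A_j\cup\{0\}$ differ by a vector of length less than $2^{j+2}$. The numbers $\bn\cdot\bk$, $\bk\in A_j\cup\{0\}$, are therefore $2^j/\Omega_j$-separated. The $i$-th one on either side of zero has $\vartheta_\bk\ge i/(2\Omega_j)$. Hence
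\[
\sum_{A_j}\beta_\bk^{-2\ell}\le2\sum_{i\ge1}\Big(1+\frac i{2y}\Big)^{-2\ell}\lesssim\min\{y,y^{2\ell}\},
\qquad \sum_{A_j}d_\bk^2\lesssim\tilde d_j^{\,2}.
\]
This proves (a). Since $\tilde d_j\lesssim\sum_{i\le j+1}2^{(i-j)(s-1)}\max_{A_i}d_\bk$, Young's inequality gives (b). In (c) we have $\Omega_j\lesssim2^{js}$. With $K=\tau^{1/s}$, part (a) bounds the sum by $C\sum_j(2^j/K)^{s/2}\|F\|_{\ell^2(A_j)}$. Splitting this sum at $2^j=K$ gives (c).
\end{proof}

\begin{lemma}\label{calc}
For $\sigma>0$,
\begin{align}
\|fg\|_\sigma&\lesssim\|f\|_{L^\infty}\|g\|_\sigma+\|g\|_{L^\infty}\|f\|_\sigma,\label{prod}\\
\|f\nabla g\|_\sigma&\lesssim\|f\|_{L^\infty}\|g\|_{\sigma+1}+\|g\|_{L^\infty}\|f\|_{\sigma+1},\label{prod2}\\
\|[\Lambda^\sigma,f]g\|_0&\lesssim\|\nabla f\|_{L^\infty}\|g\|_{\sigma-1}+\|f\|_\sigma\|g\|_{L^\infty},\label{KP}\\
\Big(\sum_j4^{j\sigma}\|[\Delta_j,\bv\cdot\nabla]g\|_0^2\Big)^{\frac12}&\lesssim\|\nabla\bv\|_{L^\infty}\|g\|_\sigma+\|g\|_{L^\infty}\|\bv\|_{\sigma+1}.\label{comm}
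\end{align}
\end{lemma}

\begin{proof}
The first two are standard consequences of Bony's decomposition \cite[Chapter 2]{BCD}, and \eqref{KP} is the Kato--Ponce inequality \cite{KP}. In \eqref{comm} we may assume that $\bv$ has mean zero. Write $\bv=\bv^\flat+\bv^\sharp$ with $\bv^\flat=\sum_{i\le j-4}\Delta_i\bv$. The kernel estimate for the commutator and Bernstein's inequalities give
\begin{gather*}
\|[\Delta_j,\bv^\flat\cdot\nabla]g\|_0+\|\bv^\sharp\cdot\nabla\Delta_jg\|_0\lesssim\|\nabla\bv\|_{L^\infty}\sum_{|i-j|\le4}\|\Delta_ig\|_0,\\
\|\Delta_j(\bv^\sharp\cdot\nabla g)\|_0=\big\|\Delta_j\big(\dv(g\bv^\sharp)-g\dv\bv^\sharp\big)\big\|_0\lesssim\|g\|_{L^\infty}\sum_{i>j-4}2^i\|\Delta_i\bv\|_0 .
\end{gather*}
Multiply by $2^{j\sigma}$ and take the $\ell^2$ norm.
\end{proof}

If $\rho>0$ and $\int\rho\bv\,dx=0$, then $\hat\bv(0)\int\rho\,dx=-\int\rho(\bv-\hat\bv(0))\,dx$. Consequently
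\begin{equation}\label{poinc}
\|\bv\|_1\lesssim\|\nabla\bv\|_0,\qquad \|\bv\|_{L^\infty}\le2\sum_{\bk\ne0}|\hat\bv(\bk)|,
\end{equation}
where the constant depends only on an upper bound for $\|\rho\|_{L^\infty}/\int\rho\,dx$.

We also use the standard local theory. Let $s>5/2$. Data in $H^s$ with $\rho_0>0$ have a unique maximal solution in $C([0,T_{\max});H^s)$ with $\bu\in L^2_{\rm loc}([0,T_{\max});H^{s+1})$. It is smooth if the data are smooth. If $T_{\max}<\infty$, then $\|(\rho,\bu,p,\bh)\|_s+\|\rho^{-1}\|_{L^\infty}$ is unbounded on $[0,T_{\max})$. See \cite{Kaw} for the iteration scheme and \cite[Chapters 3 and 10]{BCD} for the linear estimates in fractional spaces. The transport estimates also show that $\sum_j4^{js}\sup_{[0,T]}\|\Delta_j(p,\bh)\|_0^2<\infty$ for $T<T_{\max}$.

\section{\emph{A priori} estimates}\label{s3}

In this section the hypotheses of Theorem \ref{thm1} are in force and $T<T_{\max}$. Put $c_0=(\gamma\bar P)^{1/2}$ and $\bw=(p/c_0,\bh)$. Define
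\begin{gather*}
\cL=-\mu\Delta-(\mu+\lambda)\nabla\dv,\qquad \cT=\bh\otimes\bh-\tfrac12|\bh|^2\,\mathrm I,\\
\cB\bu=(-c_0\dv\bu,\ \bn\cdot\nabla\bu-\bn\dv\bu),\qquad
\cB^*\bw=\nabla(p+\bn\cdot\bh)-\bn\cdot\nabla\bh .
\end{gather*}
The operator $\cB^*$ is the adjoint of $\cB$. The equations for $\bu,p,\bh$ become
\begin{equation}\label{sys}
\rho\dot\bu+\cL\bu+\cB^*\bw=\dv\cT,\qquad D_t\bw-\cB\bu=\cN:=\cN_1+\cN_2,
\end{equation}
where
\[
\cN_1=\big(-\gamma c_0^{-1}p\dv\bu,\ \bh\cdot\nabla\bu-\bh\dv\bu\big),\qquad \cN_2=\big((\gamma-1)c_0^{-1}\cQ(\bu),\ 0\big).
\]
Since $\bk\cdot\hat\bh=0$, we have $|\widehat{\cB^*\bw}|^2=|\bk|^2|\hat p+\bn\cdot\hat\bh|^2+|\bn\cdot\bk|^2|\hat\bh|^2$. This and the definition of $\cB$ give
\begin{equation}\label{coerc}
|\bn\cdot\bk|\,|\hat\bw(\bk)|\lesssim|\widehat{\cB^*\bw}(\bk)|,\qquad |\bn\cdot\bk|\,|\hat\bu(\bk)|\lesssim|\widehat{\cB\bu}(\bk)| .
\end{equation}
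The conservation of \eqref{normal} gives
\begin{equation}\label{means}
\int\rho\bu\,dx=\int\rho\dot\bu\,dx=0,\qquad |\hat\bw(0)|\lesssim\|(\sqrt\rho\,\bu,\bh)\|_0^2 .
\end{equation}
In particular, \eqref{poinc} applies to $\bu$ and to $\dot\bu$.

For $m\ge0$ let $\tau_m=2^m$, $t_m=4^m-1$ and $I_m=[t_m,t_{m+1}]\cap[0,T]$. Only those $m$ with $I_m\ne\emptyset$ are considered. We control the two quantities
\begin{align*}
\cM^2&=\sum_j4^{js}\sup_{[0,T]}\|\Delta_j\bw\|_0^2+\sup_{[0,T]}\|\bu\|_s^2+\int_0^T\big(\|\bu\|_{s+1}^2+\|\dot\bu\|_{s-1}^2\big)dt,\\
\cX&=\sum_m\cX_m,\qquad \cX_m=\tau_m\sum_{\bk\in\Z^3}\Big(\|\hat\bw(\bk)\|_{L^\infty(I_m)}+|\bk|\,\|\hat\bu(\bk)\|_{L^2(I_m)}\Big).
\end{align*}
Throughout the section we assume
\begin{equation}\label{boot}
\cM+\cX\le\delta,
\end{equation}
where $\delta$ is small in terms of the parameters listed in Theorem \ref{thm1}. Put $a(t)=\|\nabla\bu\|_{L^\infty}+\|\bw\|_{L^\infty}^2$. Since $|I_m|\le3\tau_m^2$ and $\|\nabla\bu\|_{L^2(I_m;\mathbb A)}\le\cX_m/\tau_m$, we have
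\begin{equation}\label{aint}
\sup_{[0,T]}\|(\bu,\bw)\|_{W^{1,\infty}}\lesssim\delta,\qquad
\int_0^Ta\,dt+\|(\bw,\nabla\bu)\|_{L^2(0,T;L^\infty)}\lesssim\cX .
\end{equation}

We begin with the density.

\begin{lemma}\label{dens}
On $[0,T]$ we have $(1-C\cM)\underline\rho\le\rho\le(1+C\cM)\bar\rho$, $\|\rho\|_{W^{1,\infty}}\le C$, and
\begin{equation}\label{rhosig}
\|\rho(t)\|_\sigma\le\|\rho_0\|_\sigma+C(\cM+\cX)+C\int_0^t\|\bu\|_\sigma\,dt'\qquad(1\le\sigma\le s).
\end{equation}
In particular, $\|\rho(t)\|_s\lesssim(1+t)^{1/2}$.
\end{lemma}

\begin{proof}
The function $\varsigma=\rho(P/\bar P)^{-1/\gamma}$ satisfies
\begin{equation}\label{entropy}
D_t\varsigma=-G\varsigma,\qquad G=\frac{(\gamma-1)\cQ(\bu)}{\gamma P}.
\end{equation}
Since $H^s$ is an algebra, $\int_0^T\|G\|_s\,dt\lesssim\cM^2$. Integrating \eqref{entropy} and its gradient along trajectories, and using \eqref{aint}, we obtain the first two assertions. Then \eqref{KP} gives
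\[
\frac d{dt}\|\varsigma\|_\sigma\lesssim(a+\|G\|_s)\|\varsigma\|_\sigma+\|\bu\|_\sigma .
\]
Multiplication by $(P/\bar P)^{\pm1/\gamma}$ has norm at most $1+C\cM$ on $H^\sigma$. Hence Gronwall's inequality yields \eqref{rhosig}.
\end{proof}

Next we derive two energy inequalities at the $L^2$ level. Put $\cD=\|\dot\bu\|_1^2+\|\cB\bu\|_0^2$.

\begin{lemma}\label{energy}
There are functionals $E_1\sim\|\bu\|_1^2+\|\dot\bu\|_0^2$ and $E_0\sim\|\bw\|_0^2+E_1$ such that
\begin{align}
\frac d{dt}E_1+c\cD&\le CaE_1+C\|\bu\cdot\nabla\bw\|_0^2,\label{E1}\\
\frac d{dt}E_0+c(E_1+\cD)&\le CaE_0.\label{E0}
\end{align}
\end{lemma}

\begin{proof}
Write the momentum equation as $\rho\dot u^i=\partial_jS^{ij}$, where
\[
S^{ij}=\mu\partial_ju^i+\big((\mu+\lambda)\dv\bu-p-\bn\cdot\bh\big)\delta_{ij}+h^in^j+\cT^{ij}.
\]
Applying $f\mapsto\partial_tf+\dv(f\bu)$ gives
\[
\rho D_t\dot u^i=\partial_j\big(D_tS^{ij}+S^{ij}\dv\bu-S^{il}\partial_lu^j\big).
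\]
Now $D_t\nabla\bu=\nabla\dot\bu+O(|\nabla\bu|^2)$ and $D_t\bw=\cB\bu+\cN$. Therefore
\[
\rho D_t\dot\bu+\cL\dot\bu+\cB^*\cB\bu=\dv\mathcal R,\qquad |\mathcal R|+|\cN|\lesssim(|\bw|+|\nabla\bu|)|\nabla\bu| .
\]
This equation holds in $L^2(0,T;L^2)$ because $s>3$. Note that $\|(\mathcal R,\cN)\|_0^2\lesssim a\|\nabla\bu\|_0^2$. Testing with $\dot\bu$ and using $\cB\dot\bu=D_t\cB\bu+O(|\nabla\bu|^2)$, we get
\begin{equation}\label{e1}
\frac d{dt}\|(\sqrt\rho\,\dot\bu,\cB\bu)\|_0^2+\mu\|\nabla\dot\bu\|_0^2\lesssim a\|\nabla\bu\|_0^2 .
\end{equation}
Differentiating the momentum equation in $t$ and testing with $\bu$ gives
\[
\frac d{dt}\Big(\langle\rho\dot\bu,\bu\rangle+\frac12\langle\cL\bu,\bu\rangle\Big)
=-\langle\bw_t,\cB\bu\rangle-\langle\cT_t,\nabla\bu\rangle+\langle\rho\dot\bu,\bu_t\rangle .
\]
Here $\bw_t=\cB\bu+\cN-\bu\cdot\nabla\bw$, $|\cT_t|\lesssim|\bw||\bw_t|$ and $\bu_t=\dot\bu-\bu\cdot\nabla\bu$. By Young's inequality,
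\begin{equation}\label{e2}
\frac d{dt}\Big(\langle\rho\dot\bu,\bu\rangle+\frac12\langle\cL\bu,\bu\rangle\Big)+\frac12\|\cB\bu\|_0^2
\lesssim\|\dot\bu\|_0^2+a\|\bu\|_1^2+\|\bu\cdot\nabla\bw\|_0^2 .
\end{equation}
For a large constant $A$ set
\[
E_1=A\|(\sqrt\rho\,\dot\bu,\cB\bu)\|_0^2+\langle\rho\dot\bu,\bu\rangle+\tfrac12\langle\cL\bu,\bu\rangle .
\]
The equivalence for $E_1$ and \eqref{E1} follow from \eqref{poinc}, \eqref{e1} and \eqref{e2}.

Finally, testing \eqref{sys} with $(\bu,\bw)$ gives
\[
\frac12\frac d{dt}\|(\sqrt\rho\,\bu,\bw)\|_0^2+\mu\|\nabla\bu\|_0^2\lesssim a\|(\bw,\nabla\bu)\|_0^2 .
\]
Since $\|\bu\cdot\nabla\bw\|_0\lesssim\delta\|\bu\|_1$, the functional $E_0=\|(\sqrt\rho\,\bu,\bw)\|_0^2+E_1$ satisfies \eqref{E0}.
\end{proof}

\begin{lemma}\label{decay}
For $0\le t\le T$,
\begin{equation}\label{dec}
\int_t^T(E_1+\cD)\,dt'\lesssim E_0(t)\lesssim\min\big\{\epsilon_0^2,\ \cM^2(1+t)^{-\frac s{r+1}}\big\}.
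\end{equation}
\end{lemma}

\begin{proof}
The momentum equation gives $E_0(0)\lesssim\epsilon_0^2\lesssim\cM^2$. Everything except the decay rate now follows from \eqref{E0}, \eqref{aint} and Gronwall's inequality. By \eqref{dioph} and \eqref{sys}--\eqref{means},
\[
\|\bw\|_{-r-1}^2\lesssim|\hat\bw(0)|^2+\|\cB^*\bw\|_{-1}^2\lesssim E_1+aE_0 .
\]
Splitting frequencies at $K\ge1$, we find $E_0\lesssim K^{2r+2}(E_1+aE_0)+K^{-2s}\cM^2$. Thus, for some $c_1>0$,
\[
\frac d{dt}E_0+c_1K^{-2r-2}E_0\le CaE_0+CK^{-2r-2-2s}\cM^2 .
\]
Let $\alpha=s/(r+1)$ and $t_*=(\alpha+1)/c_1$, and choose $K^{2r+2}=1+t/t_*$. Then $F=(1+t/t_*)^{\alpha+1}E_0$ satisfies $F'\le CaF+C\cM^2$. Hence $F\lesssim(1+t)\cM^2$.
\end{proof}

Since $s\ge r+1$, we always have $E_0\lesssim\cM^2(1+t)^{-1}$. Interpolating between $L^2$ and $H^s$ gives
\begin{equation}\label{w1}
\|\bw(t)\|_1\lesssim\cM K^{1-s},\qquad K=(1+t)^{\frac1{2s}} .
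\end{equation}
The next lemma gives the faster decay of $\dot\bu$, and of $\bu$ compared with $\nabla\bu$.

\begin{lemma}\label{gain}
Put $\cY_m=\tau_m^{1+1/s}\|\bu\|_{L^2(I_m;L^\infty)}$. Then
\begin{equation}\label{gain1}
\|\dot\bu\|_{L^2(I_m;H^1)}\lesssim\tau_m^{-2}\cM,\qquad \sum_m\cY_m\lesssim\cX+\cM .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_{0<|\bk|\le K}|\bn\cdot\bk|^{-2}\le K^{2s-2}\Sigma_s(\bn)$. Splitting the sum in \eqref{poinc} at $|\bk|=K$ and using \eqref{coerc}, we obtain
\begin{equation}\label{uinf}
K\|\bu\|_{L^\infty}\lesssim K^s\|\cB\bu\|_0+\|\nabla\bu\|_{\mathbb A}\qquad(K\ge1).
\end{equation}
Together with \eqref{w1} this gives
\[
\|\bu\cdot\nabla\bw\|_0\lesssim\cM\big(\|\cB\bu\|_0+(1+t)^{-1/2}\|\nabla\bu\|_{\mathbb A}\big).
\]
The first term is absorbed in \eqref{E1}, so
\[
\frac d{dt}E_1+c\cD\le CaE_1+C\cM^2(1+t)^{-1}\|\nabla\bu\|_{\mathbb A}^2 .
\]
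Let $m\ge2$. Apply Gronwall's inequality from a time in $I_{m-1}$, and average over that time:
\begin{equation}\label{Dm}
\int_{I_m}\cD\,dt\lesssim\tau_m^{-2}\int_{I_{m-1}}E_1\,dt+\tau_m^{-4}\cM^2(\cX_{m-1}+\cX_m)^2 .
\end{equation}
By \eqref{dec}, the right side is $O(\tau_m^{-4}\cM^2)$. For $m\le1$ the same bound follows directly from \eqref{dec}. This proves the first assertion.

Averaging the first inequality in \eqref{dec} over $t\in I_{m-2}$ also gives
\[
\int_{I_{m-1}}E_1\,dt\lesssim\tau_m^{-2}\int_{I_{m-2}}\big(\|\bw\|_0^2+E_1\big)dt\lesssim\tau_m^{-2}\big(\cX_{m-2}^2+\tau_m^{-2}\cM^2\big).
\]
Inserting this in \eqref{Dm} yields $\sum_m\tau_m^2\|\cB\bu\|_{L^2(I_m;L^2)}\lesssim\cX+\cM$. The second assertion follows from \eqref{uinf} with $K=\tau_m^{1/s}$.
\end{proof}

We can now prove the central estimate.

\begin{lemma}\label{key}
$\cX\lesssim\cM$.
\end{lemma}

\begin{proof}
Since $|\hat\bw(\bk)|\lesssim(1+|\bk|)^{-s}\cM$ and $s>3$, we have $\cX_0\lesssim\cM$. Let $m\ge1$, and write
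\[
\tau=\tau_m,\quad K=\tau^{1/s},\quad I^*=I_{m-1}\cup I_m,\quad \cX_m^*=\cX_{m-1}+\cX_m,\quad\cY_m^*=\cY_{m-1}+\cY_m .
\]
All time norms in this proof are taken over $I^*$, where $1+t\sim\tau^2$.

\medskip\noindent\textbf{Step 1: a single mode.}
Set $\mathbf f=\dv\cT-\rho\dot\bu$ and $\mathbf g=\cN_1-\bu\cdot\nabla\bw$. Then \eqref{sys} reads
\[
\cL\bu+\cB^*\bw=\mathbf f,\qquad \bw_t-\cB\bu=\mathbf g+\cN_2 .
\]
For $\bk\ne0$ it follows that
\[
\frac12\frac d{dt}|\hat\bw|^2+\mu|\bk|^2|\hat\bu|^2\le|\hat{\mathbf f}||\hat\bu|+\big(|\hat{\mathbf g}|+|\hat\cN_2|\big)|\hat\bw| .
\]
By \eqref{coerc}, $\vartheta_\bk|\hat\bw|\lesssim|\bk||\hat\bu|+|\bk|^{-1}|\hat{\mathbf f}|$. Hence
\begin{equation}\label{mode}
\frac d{dt}|\hat\bw|^2+c\big(|\bk|^2|\hat\bu|^2+\vartheta_\bk^2|\hat\bw|^2\big)
\le C|\bk|^{-2}|\hat{\mathbf f}|^2+2\big(|\hat{\mathbf g}|+|\hat\cN_2|\big)|\hat\bw| .
\end{equation}
Let $\zeta(t)$ increase linearly from $0$ to $1$ on $I_{m-1}$ and equal $1$ on $I_m$. Put
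\[
x_\bk=\tau\|\zeta^2\hat\bw\|_{L^\infty}+\tau|\bk|\,\|\zeta^2\hat\bu\|_{L^2}+\tau\vartheta_\bk\|\zeta^2\hat\bw\|_{L^2}.
\]
Then $\|\zeta^2\hat\bw\|_{L^2}\lesssim x_\bk/\beta_\bk$. By H\"older's inequality,
\[
\tau^2\int_{I^*}(\zeta^4)'|\hat\bw|^2dt\lesssim\int_{I^*}\zeta^3|\hat\bw|^2dt\lesssim(x_\bk/\beta_\bk)^{3/2}\|\hat\bw\|_{L^2}^{1/2}.
\]
Multiply \eqref{mode} by $\tau^2\zeta^4$, integrate from $t_{m-1}$, and use Young's inequality. The result is
\begin{equation}\label{xk}
x_\bk\lesssim\tau|\bk|^{-1}\|\hat{\mathbf f}\|_{L^2}+\tau\|\hat\cN_2\|_{L^1}+\tau^2\beta_\bk^{-1}\|\hat{\mathbf g}\|_{L^2}+\beta_\bk^{-3}\|\hat\bw\|_{L^2}.
\end{equation}
By \eqref{means} and \eqref{dec}, the zero mode contributes $O(\cM^2/\tau)$ to $\cX_m$. Thus $\cX_m\le\sum_{\bk\ne0}x_\bk+C\cM^2/\tau$.

\medskip\noindent\textbf{Step 2: the forcing terms.}
Writing products as convolutions in $\bk$, we have
\[
\tau\sum_\bk\big(\|\hat\cT\|_{L^2}+\|\hat\cN_2\|_{L^1}\big)
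\lesssim\tau^2\Big(\sum_\bk\|\hat\bw\|_{L^\infty}\Big)^2+\tau\Big(\sum_\bk|\bk|\,\|\hat\bu\|_{L^2}\Big)^2\lesssim(\cX_m^*)^2 .
\]
Since $\sum_{\bk\ne0}|\bk|^{-4}<\infty$, Lemmas \ref{dens} and \ref{gain} give
\[
\tau\sum_{\bk\ne0}|\bk|^{-1}\|\widehat{\rho\dot\bu}\|_{L^2}\lesssim\tau\|\rho\dot\bu\|_{L^2H^1}\lesssim\cM/\tau .
\]
For $\mathbf g$ we use \eqref{prod2}, \eqref{w1} and $K^{1-s}\|\bu\|_s\le\|\bu\|_1+\tau^{-1}\|\bu\|_{s+1}$. They give
\[
\|\mathbf g\|_0+K^{1-s}\|\mathbf g\|_{s-1}\lesssim\cM K\tau^{-1}\|\bu\|_{L^\infty}+\|\bw\|_{L^\infty}\big(\|\bu\|_1+\tau^{-1}\|\bu\|_{s+1}\big).
\]
By \eqref{dec}, the last bracket is $O(\cM/\tau)$ in $L^2(I^*)$. Lemma \ref{count}(c) with $\sigma=s-1$ therefore yields
\[
\tau^2\sum_{\bk\ne0}\beta_\bk^{-1}\|\hat{\mathbf g}\|_{L^2}\lesssim\cM(\cY_m^*+\cX_m^*).
\]

\medskip\noindent\textbf{Step 3: the linear term.}
Let $b_j=2^{js}\sup_{[0,T]}\|\hat\bw\|_{\ell^2(A_j)}$, so that $\sum_jb_j^2\lesssim\cM^2$. With $y=\Omega_j/\tau_m$, Lemma \ref{count}(a) gives
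\[
\sum_{\bk\in A_j}\beta_\bk^{-3}\|\hat\bw\|_{L^2}\lesssim\min\{y^{1/2},y^3\}\,\tau2^{-js}b_j=\min\{y^{-1/2},y^2\}\,\tilde d_jb_j .
\]
For fixed $j$, the sum of $\min\{y^{-1/2},y^2\}$ over $m$ is bounded by an absolute constant. By Lemma \ref{count}(b), the sum over $j$ and $m$ is thus at most $C\sum_j\tilde d_jb_j\lesssim\Sigma_s(\bn)^{1/2}\cM$.

Summing \eqref{xk} over $\bk$ and $m$ and using \eqref{gain1}, we arrive at
\[
\cX\lesssim\cM+\cX^2+\cM(\cX+\cM).
\]
The lemma follows from \eqref{boot}.
\end{proof}

It remains to close the estimate of highest order.

\begin{lemma}\label{top}
$\cM\lesssim\epsilon_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: lower-order terms.}
Let
\[
Z^2=\sup_{[0,T]}\|\bw\|_{s-1}^2+\int_0^T\big(\|\bu\|_s^2+\|\dot\bu\|_{s-2}^2+\|\rho\|_{s-1}^2\|\dot\bu\|_{L^\infty}^2\big)dt .
\]
We claim that
\begin{equation}\label{Zest}
Z\le\kappa\cM+C_\kappa\epsilon_0\qquad\text{for every }\kappa>0 .
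\end{equation}
For the first three terms, interpolate between $\cM$ and the bound by $\epsilon_0$ in \eqref{dec}. For the last one, Agmon's inequality gives
\[
\|\dot\bu\|_{L^\infty}\lesssim\|\dot\bu\|_1^{1-\theta}\|\dot\bu\|_{s-1}^\theta,\qquad\theta=\frac1{2(s-2)}<\frac12 .
\]
Choose $\alpha>0$ with $2(1-\theta-\alpha)>1$. By \eqref{dec} and \eqref{gain1}, $\|\dot\bu\|_{L^2(I_m;H^1)}\lesssim\min\{\epsilon_0,\tau_m^{-2}\cM\}$. Lemma \ref{dens} then gives
\[
\big\|\,\|\rho\|_{s-1}\|\dot\bu\|_{L^\infty}\big\|_{L^2(I_m)}\lesssim\tau_m^{1-2(1-\theta-\alpha)}\epsilon_0^\alpha\cM^{1-\alpha}.
\]
This is summable in $m$, and \eqref{Zest} follows.

\medskip\noindent\textbf{Step 2: the acceleration.}
Apply $\Lambda^{s-1}$ to the momentum equation and test with $\Lambda^{s-1}\bu_t$:
\[
\frac d{dt}\Big(\frac12\langle\cL\bu,\bu\rangle_{s-1}+\langle\bw,\cB\bu\rangle_{s-1}\Big)+\|\sqrt\rho\,\Lambda^{s-1}\bu_t\|_0^2
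=\langle\bw_t,\cB\bu\rangle_{s-1}+\langle\mathbf F,\Lambda^{s-1}\bu_t\rangle,
\]
where $\mathbf F=\Lambda^{s-1}\dv\cT-\rho\Lambda^{s-1}(\bu\cdot\nabla\bu)-[\Lambda^{s-1},\rho]\dot\bu$. Since $H^{s-1}$ is an algebra,
\[
\|\bw_t\|_{s-1}+\|\bu\cdot\nabla\bu\|_{s-1}\lesssim\|\bu\|_s .
\]
By \eqref{prod}, \eqref{KP}, \eqref{aint} and Lemma \ref{dens}, $\|\mathbf F\|_{L^2(0,T;L^2)}\lesssim\delta\cM+Z$. Integration in time gives
\begin{equation}\label{top1}
\sup_{[0,T]}\|\bu\|_s^2+\int_0^T\|(\bu_t,\dot\bu)\|_{s-1}^2dt\lesssim\epsilon_0^2+\delta^2\cM^2+Z^2 .
\end{equation}
By \eqref{prod}, the same bound holds for $\int_0^T\|\mathbf f\|_{s-1}^2dt$, where again $\mathbf f=\dv\cT-\rho\dot\bu$.

\medskip\noindent\textbf{Step 3: the dyadic blocks.}
Apply $\Delta_j$ to \eqref{sys} and test with $\Delta_j(\bu,\bw)$. With $\mathbf r_j=\Delta_j\cN-[\Delta_j,\bu\cdot\nabla]\bw$, we get
\[
\frac12\frac d{dt}\|\Delta_j\bw\|_0^2+\mu\|\nabla\Delta_j\bu\|_0^2
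\le\|\Delta_j\mathbf f\|_0\|\Delta_j\bu\|_0+Ca\|\Delta_j\bw\|_0^2+\|\mathbf r_j\|_0\|\Delta_j\bw\|_0 .
\]
By \eqref{prod} and \eqref{comm},
\[
\Big(\sum_j4^{js}\|\mathbf r_j\|_0^2\Big)^{1/2}\lesssim a\|\bw\|_s+\|(\bw,\nabla\bu)\|_{L^\infty}\|\bu\|_{s+1}.
\]
Integrate in time, take the supremum for each $j$, and then sum with the weights $4^{js}$. Using \eqref{poinc} and \eqref{aint}, we obtain
\[
\sum_j4^{js}\sup_{[0,T]}\|\Delta_j\bw\|_0^2+\int_0^T\|\bu\|_{s+1}^2dt\lesssim\epsilon_0^2+\delta\cM^2+\int_0^T\|\mathbf f\|_{s-1}^2dt .
\]
With Step 2 this gives $\cM^2\lesssim\epsilon_0^2+\delta\cM^2+Z^2$. We conclude by taking $\delta$ small and $\kappa$ small in \eqref{Zest}.
\end{proof}

Lemmas \ref{key} and \ref{top} prove the following.

\begin{proposition}\label{prop}
There are $\delta,C_*>0$, independent of $T$, such that $\cM+\cX\le\delta$ implies $\cM+\cX\le C_*\epsilon_0$.
\end{proposition}

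\section{Proof of Theorem \ref{thm1}}\label{s4}

Regard $\mathcal F=\cM+\cX$ as a function of $T\in[0,T_{\max})$. It is finite and nondecreasing, and $\mathcal F(0)\lesssim\epsilon_0$. By dominated convergence it is right-continuous, and it is continuous except at the times $t_m$. At $T=t_m$ the new term is $\cX_m=\tau_m\|\bw(t_m)\|_{\mathbb A}\le2\cX_{m-1}$. Hence $\mathcal F(T)\le3\mathcal F(T-)$ for all $T>0$.

Choose $\epsilon$ so small that $\mathcal F(0)\le\delta/4$ and $C_*\epsilon\le\delta/4$. Let $T_0=\sup\{T:\mathcal F(T)\le\delta\}>0$. If $T_0<T_{\max}$, Proposition \ref{prop} gives $\mathcal F(T_0)\le3\delta/4$, and right-continuity contradicts the definition of $T_0$. Thus $\mathcal F\le C_*\epsilon_0$ on $[0,T_{\max})$. Lemma \ref{dens} and the continuation criterion show that $T_{\max}=\infty$.

Now \eqref{t1} is contained in Lemma \ref{dens}, and \eqref{t2} follows from the bound on $\mathcal F$, \eqref{aint} and \eqref{top1}. Interpolation between \eqref{dec} and \eqref{t2} gives \eqref{t3}. For $1\le\sigma\le s$,
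\[
\int_{I_m}\|\bu\|_\sigma\,dt\lesssim\tau_m\|\bu\|_{L^2(I_m;H^1)}^{\frac{s+1-\sigma}s}\|\bu\|_{L^2(I_m;H^{s+1})}^{\frac{\sigma-1}s}
\lesssim\epsilon_0\,\tau_m^{\frac{\sigma-s+r}{r+1}} .
\]
Summing over $t_m\le t$ and using \eqref{rhosig}, we obtain \eqref{t4}. \qed

\section{Proof of Theorem \ref{thm2}}\label{s5}

In this section $s>5/2$ and all data are magnetic. We call $\bh_0$ \emph{$R$-bounded} if its solution is global and $\sup_t\|(\bu,p,\bh)\|_s\le R$. Constants may now depend on $R$.

Let $\Phi_t$ be the flow of $\bu$, and put $J(t,y)=\det D\Phi_t(y)=1/\rho(t,\Phi_t(y))$. The mean of $J(t,\cdot)$ is $1$. The induction equation is equivalent to Cauchy's formula
\begin{equation}\label{cauchy}
\bH(t,\Phi_t(y))=J^{-1}D\Phi_t(y)\bH_0(y).
\end{equation}
In particular, if $\bH_0\cdot\nabla\psi_0=0$, then $\psi=\psi_0\circ\Phi_t^{-1}$ satisfies $\bH\cdot\nabla\psi=0$.

\subsection{Relaxation of bounded solutions}

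\begin{lemma}\label{relax}
For each $R>0$ there is $\delta_R>0$ with the following property. If $\bh_0$ is $R$-bounded and $\|\bh_0\|_0\le\delta_R$, then $|\bh|\le|\bn|/2$ for all time. Moreover, there are $T_i\to\infty$ such that $\bh(T_i)\to\bh_\infty$ in $C^1$, where $\|\bh_\infty\|_s\le R$ and
\begin{equation}\label{equil}
(\bn+\bh_\infty)\cdot\nabla\bh_\infty=\nabla\Pi
\end{equation}
for some function $\Pi$ on $\T^3$.
\end{lemma}

\begin{proof}
We may assume $P_0\ge\bar P/2$. Since $\cQ\ge0$, we have $0<P\le C$, and \eqref{entropy} gives $\rho\le C$. On this range of $P$, the convex function
\[
W(P)=P-\gamma\bar P(P/\bar P)^{1/\gamma}+(\gamma-1)\bar P
\]
satisfies $W\gtrsim p^2$. Conservation of energy and the identity $\partial_tP^{1/\gamma}+\dv(P^{1/\gamma}\bu)=\frac{\gamma-1}\gamma P^{1/\gamma-1}\cQ$ give
\[
\frac d{dt}\int\Big(\frac{\rho|\bu|^2+|\bh|^2}2+\frac{W(P)}{\gamma-1}\Big)dx=-\int(P/\bar P)^{\frac1\gamma-1}\cQ\,dx\le-c\|\nabla\bu\|_0^2 .
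\]
Thus $\|\bh\|_0\lesssim\delta_R$. Interpolation with the $H^s$ bound proves the first claim.

By \eqref{poinc} we also have $\int_0^\infty\|\bu\|_1^2dt<\infty$, and \eqref{sys} gives $\|\bw_t\|_0\lesssim\|\bu\|_1$. Choose integers $T_i\to\infty$ along which $\bw(T_i)$ converges in $C^1$. Then $\bw(T_i+t)$ has the same limit in $L^2$, uniformly for $t\in[0,1]$. The expression $\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\cL\bu$, shifted in time by $T_i$, tends to zero in distributions on $(0,1)\times\T^3$. Passing to the limit in the momentum equation gives \eqref{equil}.
\end{proof}

\subsection{Resonant fields}
We prove part (i), in its stronger form, when $\bn\cdot\bk=0$ for some $\bk\ne0$.

\medskip\noindent\textbf{Step 1: the datum.}
Rational directions are dense in the plane $\bk^\perp$, which contains $\bn$. So there is $\bl\in\Z^3\cap\bk^\perp$ for which $n_2=\bn\cdot\bl/|\bl|$ is positive and as small as we please. Use orthonormal coordinates $z_1=\bk\cdot x/|\bk|$, $z_2=\bl\cdot x/|\bl|$, $z_3$, in which $\bn=(0,n_2,n_3)$ with $n_3\ge\frac34|\bn|$. On the cylinder $\mathcal C=\R\times(\R/2\pi|\bl|^{-1}\Z)$ define
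\[
\psi_0=n_2\Big(z_1-(1-q(z_2))\frac{\sin(|\bk|z_1)}{|\bk|}\Big),\qquad q(z_2)=q_0\big(1-\cos(|\bl|z_2)\big),\quad 0<q_0<\tfrac14 .
\]
Put $\bH_0=(\nabla^\perp\psi_0,n_3)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Then $\bh_0$ is a divergence-free trigonometric polynomial on $\T^3$ with mean zero. Choosing first $\bl$ and then $q_0$, we arrange $\|\bh_0\|_{s'}\le\min\{\delta,\delta_R\}$.

The function $\psi_0$ is odd and strictly increasing in $z_1$, so its level sets are connected. It has a critical point at the origin. For $|z_1|\le\pi/|\bk|$ and $|z_2|\le\pi/|\bl|$ we have $|\psi_0|\gtrsim|z_1|(z_1^2+z_2^2)$; here and in Steps 2 and 3, constants may depend on the datum. Hence
\begin{equation}\label{area0}
|\{|\psi_0|\le\varepsilon\}|\lesssim\int_\R\min\{\varepsilon^{1/3},\varepsilon z_2^{-2}\}\,dz_2\lesssim\varepsilon^{2/3}\qquad\text{for small }\varepsilon .
\end{equation}

\medskip\noindent\textbf{Step 2: the limit.}
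Suppose that $\bh_0$ is $R$-bounded. By uniqueness, the solution depends only on $(t,z_1,z_2)$, has the periods of the datum, and is symmetric under the reflection $z_1\mapsto-z_1$. With $\psi=\psi_0\circ\Phi_t^{-1}$, the induction equation gives
\[
(H_1,H_2)=\nabla^\perp\psi,\qquad \partial_tH_3+\dv(H_3\bu)=\nabla^\perp\psi\cdot\nabla u_3 .
\]
Therefore $\int_{\mathcal C}f(\psi)H_3\,dz$ is conserved for every $f\in C_c^\infty(\R)$.

By Lemma \ref{relax}, $H_3\ge|\bn|/4$, and $\psi(T_i)$ converges in $C^2$ to a function $\psi_\infty$. The difference $\psi_\infty-n_2z_1$ is periodic and belongs to $H^{s+1}$. The limit has the following properties.
\begin{itemize}
\item[(1)] It is odd in $z_1$, nonnegative for $z_1\ge0$, and has a critical point on the circle $\{z_1=0\}$. Indeed, each $\psi(T_i)$ has these properties.
\item[(2)] Its regular level sets are connected. Indeed, they are compact, and hence diffeomorphic to the corresponding level sets of $\psi(T_i)$ for large $i$.
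\item[(3)] Its gradient does not vanish identically on $\{z_1=0\}$. Otherwise $|\psi_\infty|\lesssim z_1^2$, and so $|\{|\psi_\infty|\le\varepsilon\}|\gtrsim\varepsilon^{1/2}$. But the conservation law and \eqref{area0} bound this area by $C\varepsilon^{2/3}$.
\end{itemize}

\medskip\noindent\textbf{Step 3: the contradiction.}
The planar curl of \eqref{equil} is $\nabla^\perp\psi_\infty\cdot\nabla\Delta\psi_\infty=0$. Near any noncritical point, $\psi_\infty$ is one coordinate of a $C^2$ chart, and the continuous function $\Delta\psi_\infty\in H^{s-1}$ depends on that coordinate alone. Apply this at a point provided by (3). Near that point $\Delta\psi_\infty=F(\psi_\infty)$, with
\[
F\in H^{\min\{s-1,2\}}(-c_1,c_1)\subset C^1[-c_1,c_1]
\]
for some $c_1>0$; the embedding uses $s>5/2$. By oddness, $F(0)=0$.

By (2), the identity $\Delta\psi_\infty=F(\psi_\infty)$ holds on every regular level set in $\{|\psi_\infty|<c_1\}$. By Sard's theorem and continuity, it holds at every point of this region that lies in the closure of $\{\nabla\psi_\infty\ne0\}$. At the other points $\Delta\psi_\infty=0$. Since $\Delta\psi_\infty$ is bounded, we conclude that $|\Delta\psi_\infty|\le C|\psi_\infty|$ on all of $\mathcal C$.

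Thus $\Delta\psi_\infty-C\psi_\infty\le0$ in $\{z_1>0\}$, where $\psi_\infty\ge0$ and $\psi_\infty\not\equiv0$. The strong maximum principle and Hopf's lemma give $\partial_1\psi_\infty>0$ at every point of $\{z_1=0\}$. This contradicts (1), so $\bh_0$ is not $R$-bounded.

\subsection{Stretching across the magnetic lines}
From now on $\bn\cdot\bk\ne0$ for all $\bk\ne0$. If part (i) or part (ii) fails, there are $R>0$ and $0<\delta\le\delta_R/2$ such that
\begin{equation}\label{hyp}
\text{every magnetic datum with }\|\bh_0\|_s\le2\delta\text{ is $R$-bounded.}
\end{equation}

\begin{lemma}\label{stretch}
Assume \eqref{hyp}. There is $C_1=C_1(s,R/\delta)$ such that, whenever $\|\bh_0\|_s\le\delta$, $t\ge0$, $y\in\T^3$ and $\xi\perp\bH_0(y)$,
\[
\Gamma^{-1}|\xi|\le|D\Phi_t(y)^{-T}\xi|\le\Gamma|\xi|,\qquad\Gamma=C_1J(t,y)^{\frac1{2s+2}} .
\]
\end{lemma}

\begin{proof}
Fix $\bh_0$, $t$ and $y$, and put $A=D\Phi_t(y)^{-T}$. Let $\kappa_1\ge\kappa_2$ be the singular values of $A$ restricted to $\bH_0(y)^\perp$. Choose an orthonormal basis $\xi_1,\xi_2$ of this plane with $|A\xi_i|=\kappa_i$ and $A\xi_1\perp A\xi_2$. Since $A\xi_1\times A\xi_2=J^{-1}D\Phi_t(\xi_1\times\xi_2)$, formula \eqref{cauchy} and Lemma \ref{relax} give
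\begin{equation}\label{k1k2}
\kappa_1\kappa_2=\frac{|\bH(t,\Phi_t(y))|}{|\bH_0(y)|}\in\Big[\frac13,3\Big].
\end{equation}

By the flow-box theorem, $\bH_0$ has smooth first integrals $\phi_0,\psi_0$ near $y$ with $\nabla\phi_0(y)=\xi_1$ and $\nabla\psi_0(y)=\xi_2$. Let $\chi_0$ be smooth and supported near $y$, with $\|\chi_0\|_0=1$. Let $\phi,\psi,\chi$ be these functions transported by the flow. For large $N$ put
\[
\mathbf V=\chi\cos(N\phi)\nabla\psi,\qquad
\bb_0=\frac\delta2N^{-s-1}\nabla\times\big(\chi_0\sin(N\phi_0)\,\xi_2\times\xi_1\big).
\]
We use the standard action of $\Lambda^\sigma$ on oscillating functions \cite[Chapter VIII]{Tay}. If $g$ is smooth and $\nabla\phi\ne0$ on its support, then for every real $\sigma$,
\begin{equation}\label{wkb}
N^{-\sigma}\|ge^{\pm iN\phi}\|_\sigma\longrightarrow\big\||\nabla\phi|^\sigma g\big\|_0\qquad(N\to\infty).
\end{equation}
Note that $\xi_1\times(\xi_2\times\xi_1)=\xi_2$. Hence, if the support of $\chi_0$ is small and $N$ is large,
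\begin{equation}\label{b0}
\|\bb_0\|_s\le\delta,\qquad\|\bb_0\|_0=O(N^{-s}),\qquad N^s\langle\bb_0,\mathbf V(0)\rangle\ge\delta/8 .
\end{equation}
The constants in $O(\cdot)$ may depend on everything except $N$.

Denote by primes the solution with magnetic datum $\bh_0+\bb_0$. This datum is $R$-bounded by \eqref{hyp}. On $[0,t]$, the functions $\bu',\bw'$ are therefore bounded in $W^{1,\infty}$, and $\rho'$ is bounded above and below, uniformly in $N$. The differences $\varrho=\rho'-\rho$, $\bv=\bu'-\bu$ and $\tilde\bw=\bw'-\bw$ satisfy
\begin{align*}
(\partial_t+\bu'\cdot\nabla)(\varrho,\tilde\bw)&=O(|\varrho|+|\tilde\bw|+|\bv|+|\nabla\bv|),\\
\rho'(\partial_t+\bu'\cdot\nabla)\bv+\cL\bv&=O(|\varrho|+|\bv|)+\dv O(|\tilde\bw|).
\end{align*}
The $L^2$ energy estimate gives, with $\bb=\bh'-\bh$,
\begin{equation}\label{diff}
\sup_{[0,t]}\|\bb\|_0+\|\bv\|_{L^2(0,t;H^1)}=O(N^{-s}).
\end{equation}

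We have $\partial_t\bb=\nabla\times(\bu\times\bb)+\nabla\times(\bv\times(\bH+\bb))$ and $D_tV_i+V_j\partial_iu^j=0$. The terms containing $\bu$ cancel in the pairing, so
\[
\frac d{dt}\langle\bb,\mathbf V\rangle=\langle\bv\times(\bH+\bb),\nabla\times\mathbf V\rangle,
\]
where
\[
\nabla\times\mathbf V=-N\chi\sin(N\phi)\,\nabla\phi\times\nabla\psi+\cos(N\phi)\,\nabla\chi\times\nabla\psi .
\]
The first term is parallel to $\bH$, and hence orthogonal to $\bv\times\bH$. The second is $O(N^{-1})$ in $H^{-1}$ by \eqref{wkb}. Thus the derivative above is $O(N^{-1}\|\bv\|_1+N\|\bv\|_0\|\bb\|_0)$. By \eqref{diff},
\[
\langle\bb(t),\mathbf V(t)\rangle=\langle\bb_0,\mathbf V(0)\rangle+o(N^{-s}).
\]
Since $\|\bb(t)\|_s\le2R$, it follows from \eqref{wkb} and \eqref{b0} that
\[
\frac\delta8\le2R\limsup_{N\to\infty}N^s\|\mathbf V(t)\|_{-s}\le2R\,\big\|\,|\nabla\phi|^{-s}\chi\nabla\psi\,(t)\big\|_0 .
\]
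As the support of $\chi_0$ shrinks to $y$, the last norm tends to $\kappa_1^{-s}\kappa_2J^{1/2}$. By \eqref{k1k2}, we get $\kappa_1^{s+1}\le48(R/\delta)J^{1/2}$ and $\kappa_2^{-1}\le3\kappa_1$. This proves the lemma.
\end{proof}

\subsection{End of the proof of part (i)}
Assume \eqref{hyp} and $\sup_\bk d_\bk=\infty$, and let $\Theta>0$ be arbitrary. Given $\bk\ne0$, take a unit vector $\be$ orthogonal to $\bk$ and $\bn$, and put
\[
\bh_0=-\Theta\,\frac{\bn\cdot\bk}{|\bk|}\cos(\bk\cdot x)\,\be,\qquad
\psi_0=\be\cdot x+\frac\Theta{|\bk|}\sin(\bk\cdot x).
\]
Then $\bH_0\cdot\nabla\psi_0=0$ and $\|\bh_0\|_s\lesssim\Theta/d_\bk$. Choose $\bk$ so that $\|\bh_0\|_s\le\delta$.

By uniqueness, the solution depends only on $t$ and $\bk\cdot x$. As $\bh$ is divergence-free with mean zero, we have $\bk\cdot\bh=0$, and hence $\bh\cdot\nabla\bh=0$. By \eqref{equil}, the field $\bn\cdot\nabla\bh_\infty$ is then both a gradient and divergence-free. So it vanishes, and $\bh_\infty=0$.

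The transported function has the form $\psi=\be\cdot x+F(t,\bk\cdot x)$. The identity $\bH\cdot\nabla\psi=0$ reads $\bh\cdot\be+(\bn\cdot\bk)F'=0$. Hence $\nabla\psi(T_i)\to\be$ uniformly. Lemma \ref{stretch} with $\xi=\nabla\psi_0(y)$ gives, for large $i$,
\[
\Theta|\cos(\bk\cdot y)|\le|\nabla\psi_0(y)|\le2C_1J(T_i,y)^{\frac1{2s+2}} .
\]
Take the mean over $y$ and use Jensen's inequality. We obtain $\Theta\le\pi C_1$, which is false for large $\Theta$. This proves part (i).

\subsection{Proof of part (ii)}
Now $\sup_\bk d_\bk<\infty$ and $\Sigma_s(\bn)=\infty$.

\medskip\noindent\textbf{Step 1: small equilibria are constant.}
We claim that there is $\eta\in(0,\frac12]$ such that every divergence-free, mean-zero solution $\bh$ of \eqref{equil} with $\|\bh\|_s\le\eta$ vanishes. Projecting the Fourier coefficients of \eqref{equil} onto $\bk^\perp$ gives $\vartheta_\bk|\hat\bh|\le|\widehat{\bh\otimes\bh}|$. Since $\vartheta_\bk^{-1}\lesssim|\bk|^s$, this and \eqref{prod} imply
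\[
\|\bh\|_0\lesssim\|\bh\|_{L^\infty}\|\bh\|_s .
\]
If $\bh\ne0$, apply Lemma \ref{count}(c) with $\tau=1/\|\bh\|_{L^\infty}$ and $\sigma=s$:
\[
\|\bh\|_{L^\infty}\le\sum_{\bk\ne0}\beta_\bk^{-1}\big(|\hat\bh|+\tau|\widehat{\bh\otimes\bh}|\big)
\lesssim\|\bh\|_0+\tau^{-1}\|\bh\|_s\lesssim\|\bh\|_{L^\infty}\|\bh\|_s .
\]
Hence $\|\bh\|_s\gtrsim1$, which proves the claim.

Suppose that part (ii) fails for this $\eta$. Then \eqref{hyp} holds with $R=\eta$ and some $\delta$, and these solutions also satisfy $J\le2$. Thus $\bh_\infty=0$ in Lemma \ref{relax}, and $\Gamma\le2C_1$ in Lemma \ref{stretch}.

\medskip\noindent\textbf{Step 2: a restriction on first integrals.}
Let $\|\bh_0\|_s\le\delta$, and let $\psi_0$ be a smooth first integral of $\bH_0$ on $\R^3$. We claim that
\begin{equation}\label{harnack}
|\nabla\psi_0(y)|\le4C_1^2\,|\nabla\psi_0(y')|
\end{equation}
whenever $y$ and $y'$ lie on one integral curve of $\bH_0$. Let $z(\ell)$, $0\le\ell\le L$, be the arc joining them. By \eqref{cauchy}, the curve $\Phi_t(z(\ell))$ has velocity $J\bH$. Differentiating $\bH\cdot\nabla\psi=0$, we find that along this curve
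\[
\frac d{d\ell}\nabla\psi=-J(D\bh)^T\nabla\psi .
\]
The values of $|\nabla\psi(t)|$ at its two ends therefore differ by a factor of at most $\exp(2L\|\nabla\bh(t)\|_{L^\infty})$. This factor tends to $1$ along $t=T_i$. Applying Lemma \ref{stretch} at both ends gives \eqref{harnack}.

\medskip\noindent\textbf{Step 3: composition of shears.}
Fix $\Theta>16C_1^2+1$. By Lemma \ref{count}(b), there are $\bk_j\in A_j$ with $\sum_jd_{\bk_j}^2=\infty$. Let $\nu_j=\bk_j/|\bk_j|$, and let $\be_j$ be a unit vector orthogonal to $\bk_j$ and $\bn$. Divide the pairs $(\be_j,\nu_j)$ into finitely many classes of small diameter. The series diverges over one class. So there are a set of indices $\mathcal J$ and orthonormal vectors $\be,\nu$, with $\be\perp\bn$, such that
\begin{equation}\label{cone}
\sum_{j\in\mathcal J}d_{\bk_j}^2=\infty,\qquad|\be_j\otimes\nu_j-\be\otimes\nu|\le\Theta^{-1}e^{-\Theta}\quad(j\in\mathcal J).
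\end{equation}
Take a finite set $\mathcal J'\subset\mathcal J$ for which $S=\sum_{\mathcal J'}d_{\bk_j}^2$ is large. Put $\alpha_j=\Theta d_{\bk_j}^2/S$ for $j\in\mathcal J'$ and $\alpha_j=0$ otherwise, and let $\varepsilon_j=\alpha_j/d_{\bk_j}$. Then
\[
\sum_j\alpha_j=\Theta,\qquad\sum_j\varepsilon_j^2=\Theta^2/S .
\]
Define
\[
Y_0(x)=x,\qquad Y_{j+1}=Y_j+\alpha_j|\bk_j|^{-1}\sin(\bk_j\cdot Y_j)\,\be_j .
\]
Each $Y_j$ is a composition of shears, and hence a volume-preserving diffeomorphism of $\T^3$. The sequence is eventually constant; call its final value $Y$. Set
\[
\bH_0=(DY)^{-1}\bn,\qquad\psi_0=\be\cdot Y .
\]
If $\bn=\mathbf a_1\times\mathbf a_2$, then $\bH_0=\nabla(\mathbf a_1\cdot Y)\times\nabla(\mathbf a_2\cdot Y)$. So $\bH_0$ is divergence-free with mean $\bn$. Also $\bH_0\cdot\nabla\psi_0=\be\cdot\bn=0$.

To estimate $\bh_0$, note that
\begin{equation}\label{DY}
DY_{j+1}=\big(\mathrm I+\alpha_j\cos(\bk_j\cdot Y_j)\,\be_j\otimes\nu_j\big)DY_j .
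\end{equation}
Telescoping $(DY_j)^{-1}\bn$ gives $\bh_0=\sum_j\bb_j$, where
\[
\bb_j=-\alpha_j(\bn\cdot\nu_j)\cos(\bk_j\cdot Y_j)\,(DY_j)^{-1}\be_j,\qquad\alpha_j|\bn\cdot\nu_j|=\varepsilon_j|\bk_j|^{-s}.
\]
We have $\|D^\ell Y_j\|_{L^\infty}\le C_{\ell,\Theta}2^{j(\ell-1)}$ for all $\ell\ge1$. For $\ell=1$ this follows from \eqref{DY}. If it holds for all orders below $\ell$, the chain rule gives
\[
\|D^\ell Y_{j+1}\|_{L^\infty}\le(1+\alpha_j)\|D^\ell Y_j\|_{L^\infty}+C_{\ell,\Theta}\,\alpha_j2^{j(\ell-1)},
\]
and the bound for $\ell$ follows by summation. The inverse of $DY_j$ is its adjugate, so $\|\bb_j\|_{C^\ell}\le C_{\ell,\Theta}\,\varepsilon_j2^{j(\ell-s)}$ for all $\ell\ge0$. Using this with the order $0$ and with one order $\ell>s$, we find
\[
2^{is}\|\Delta_i\bh_0\|_0\le C_\Theta\sum_j\varepsilon_j\min\big\{2^{(i-j)s},\,2^{(j-i)(\ell-s)}\big\}.
\]
By Young's inequality, $\|\bh_0\|_s\le C_\Theta S^{-1/2}$. We fix $\mathcal J'$ so that $\|\bh_0\|_s\le\delta$.

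\medskip\noindent\textbf{Step 4: the contradiction.}
Let $g=\sum_j\alpha_j\cos(\bk_j\cdot Y_j)$. If each $\be_j\otimes\nu_j$ in \eqref{DY} is replaced by $\be\otimes\nu$, the product of the factors becomes $\mathrm I+g\,\be\otimes\nu$. By \eqref{cone}, this replacement changes the product by at most $1$ in norm. Hence
\[
|\nabla\psi_0-\be-g\nu|\le1 .
\]
Since $Y_j(0)=0$, we have $g(0)=\Theta$, and so $|\nabla\psi_0(0)|\ge\Theta-1$. The periodic function $\nu\cdot\nabla\psi_0$ has mean zero, so it vanishes at some point. At that point $|g|\le1$ and $|\nabla\psi_0|\le3$. The integral curve $\ell\mapsto Y^{-1}(\ell\bn)$ of $\bH_0$ through the origin is dense in $\T^3$, by Kronecker's theorem. It therefore contains a point $y'$ with $|\nabla\psi_0(y')|\le4$. Now \eqref{harnack} gives $\Theta-1\le16C_1^2$, contrary to the choice of $\Theta$. Theorem \ref{thm2} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
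The equivalence follows from Theorems \ref{thm1} and \ref{thm2}. If $s>\omega(\bn)+1$, then \eqref{dioph} holds with some $r<s-1$. Thus $d_\bk\lesssim|\bk|^{r+1-s}$, and $\Sigma_s(\bn)<\infty$ by Lemma \ref{count}(b). If $s<\omega(\bn)+1$, the $d_\bk$ are unbounded. Finally, $\omega(\bn)=2$ for almost every $\bn$, while $\Sigma_s(\bn)=\infty$ for every $\bn$ when $s\le3$.
\end{proof}

\end{document}
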